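\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\GRic}{\mathrm{GRic}}

\title{The M-9-brane with a general mass matrix\\ and its toroidal reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the action of the M-9-brane in massive 11D supergravity with $n\le 9$ Killing vectors and an arbitrary symmetric mass matrix. The known action covers only a mass of rank one that is aligned with the Killing vector of the brane. In general this vector depends on the Wilson lines of the brane, which lie on a quadric. We show that reduction on $T^n$ gives exactly the action of a D-$(9-n)$-brane, with all massive terms. We also prove that the background of this D-brane solves all the type II field equations whenever the 11D fields solve theirs. For $n=2$ we derive from the D-7-brane the massive Wess-Zumino term proposed by Sato for the KK-8A brane, and we obtain the KK-8A action in Romans' theory. The case $n=6$ contains the D-3-brane in $AdS_5\times S^5$.
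\end{abstract}

\newpage

\section{Introduction}

Romans' massive IIA supergravity (SUGRA) \cite{romans} can be written in eleven dimensions at the price of a Killing vector that appears in the action \cite{blo}. In this ``massive 11D SUGRA'' the D-8-brane lifts to the M-9-brane, which wraps the Killing direction. Its kinetic term was given in refs.~\cite{bvds,el1} and its Wess-Zumino (WZ) term in ref.~\cite{sato1}. Sato \cite{sato2} showed that the three circle reductions of the WZ term give those of the D-8-brane, the KK-8A brane and the NS-9A brane. In the last two cases the comparison with the actions obtained by duality was made at zero mass. A massive term for the KK-8A brane was proposed in ref.~\cite{sato2}, and its derivation from the D-7-brane was left open.

The bulk theory, however, is more general than the brane action. It exists for $n$ commuting Killing vectors and any symmetric mass matrix $Q^{IJ}$ \cite{mo,ao}. The action of refs.~\cite{sato1,sato2} has a fixed Killing vector $K_0$ and requires $Q^{IJ}=mK_0^IK_0^J$. So it does not even describe a KK-8A brane in Romans' theory, where the mass lies along the M-theory circle and $K_0$ does not. Callister and Smith pointed out that two distinct isometries are needed for this purpose \cite{cs1}. They later gave the dual potentials and the charges of the $n=2$ theory, and discussed the kinetic term of the KK-monopole in it \cite{cs2}. The KK-monopole with two distinct isometries was constructed in ref.~\cite{bel}, and domain walls with constant charges were classified in ref.~\cite{bkr}. The M-9-brane and its KK-8A reduction have recently been applied to holography \cite{cl}. We know of no M-9-brane action beyond the aligned case.

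Here we construct this action and compare its reductions with D-branes. For every $1\le n\le 9$, every $Q^{IJ}$ and every solution of the massive 11D SUGRA, we prove the following.
\begin{enumerate}
\item {\it The M-9-brane wrapped on $T^n$ has the gauge invariant action (\ref{action}). Its Killing vector is $K^I=K_0^I-Q^{IJ}\omega_J$, where the $\omega_I$ are its Wilson lines. These lie on an $(n-1)$-dimensional quadric $\cQ$.}
\item {\it On reduction, this action equals that of a D-$(9-n)$-brane in the 10D background (\ref{dual}), in which $T^n$ is replaced by $\cQ$.}
\item {\it This background solves all the bosonic field equations of type II SUGRA. The theory is IIB for even $n$, and IIA, possibly massive, for odd $n$.}
\end{enumerate}
The third statement gives the second its content: the reduced M-9-brane is a D-brane of ordinary type II SUGRA.

Several ingredients are borrowed. The bulk duality for $n=2$ is the massive T-duality of refs.~\cite{bdgpt,mo}, which was applied to D-branes in Romans' theory in refs.~\cite{bdr,ght}. The idea that a mass arises from linear dependence on a winding coordinate is due to Hohm and Kwak \cite{hk} (see also \cite{cgi}). Our operator $\dd$ is modelled on the Dirac operator of ref.~\cite{hkz}, and we use the curvature formulae of ref.~\cite{sv}. For definite $Q$, the third statement is a consistent truncation on $S^{n-1}$. Truncations on spheres and hyperboloids are known case by case (e.g.\ \cite{clp,lsw,hs,bhs,gv,bcik}), and we do not claim their existence as new. What we add in the bulk is one formula in 11D variables for all $n$ and $Q$, with one direct proof.

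In section 2 we review the bulk theory and construct the brane action. In section 3 we reduce the action, prove the 10D field equations and give examples. Section 4 contains a summary and states the limits of the result.

Our notation is as follows. The metric is mostly plus, unlike in ref.~\cite{sato2}. The Killing vectors $k_I=\partial/\partial z^I$ span a spacelike $n$-plane, the other coordinates are $x^\mu$, and no field or parameter depends on $z^I$. Flat 11D indices are $A,B,\dots$. The interior product $i_I=i_{k_I}$ acts on the first index, and wedges are omitted. For a tensor $T$, $|T|^2$ is the full contraction with no factorial. For a form $X$, $\langle X\rangle$ is the coefficient of $dz^1\cdots dz^n$, placed on the right, so that
\begin{equation}
\langle i_IX\rangle=0,\qquad \langle dX\rangle=d\langle X\rangle . \label{ber}
\end{equation}
Fields of the dual 10D background carry tildes. We work locally and set the tension and $2\pi\alpha'$ to one.

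\section{The massive 11D SUGRA and the M-9-brane action}

\subsection{Review of the massive 11D SUGRA with $n$ Killing vectors}

For a form $\alpha$ we define the derivation $\hat\alpha=Q^{IJ}(i_I\alpha)\,i_J$. Since $Q^{IJ}i_Ii_J=0$, we have $\hat\alpha X=\pm Q^{IJ}i_J(i_I\alpha\,X)$, and therefore
\begin{equation}
\langle\hat\alpha X\rangle=0 . \label{hat}
\end{equation}
The fields are the elfbein $e^A$ and the 3-form $C$. The covariant derivative, the field strength and the massive gauge transformations are \cite{blo,mo,ao}
\begin{equation}
D=d+\hat C,\qquad G=dC+\tfrac12\hat CC,\qquad \delta C=D\chi,\qquad \delta e^A=\hat\chi e^A . \label{gauge}
\end{equation}
One has $DG=0$ and $\delta G=\hat\chi G$. We call $X$ covariant if $\delta X=\hat\chi X$. In that case $DX$ is covariant too. The covariant spin connection and curvature are defined by
\begin{equation}
De^A+\Omega^A{}_Be^B=0,\qquad \cR=D\Omega+\Omega\Omega ,
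\end{equation}
with $\Ric_{BD}=\cR^A{}_{BAD}$ and $R=\tr\Ric$. We regard $Q^{AB}=Q^{IJ}k_I^Ak_J^B$ as a symmetric endomorphism and put $W=2Q^2-(\tr Q)Q$. The Lagrangian is
\begin{equation}
\mathcal L=(R-\tfrac12\tr W)*1-\tfrac12G*G-\tfrac12\int_0^1dt\;C\,G_tG_t , \label{bulk}
\end{equation}
where $G_t$ is the field strength of $tC$.\footnote{In terms of the contorsion $\mathcal K$, one has $R=R(g)+\mathcal K_{ABC}\mathcal K^{BCA}-\frac12Q^{IJ}(i_IC)^{AB}(dk_J)_{AB}$. This brings (\ref{bulk}) to the form used in ref.~\cite{ao}, up to sign conventions. For $n=1$ and $Q=m$, reduction along $z$ gives Romans' theory \cite{blo}.}

In varying (\ref{bulk}) we may hold $\Omega$ fixed, because $D=d$ on 10-forms by (\ref{hat}). We define
\begin{equation}
P_I^{AB}=i_I\Omega^{AB},\qquad N_I=-P_I^{AB}*(e_Ae_B).
\end{equation}
The field equations are then
\begin{gather}
\Ric_{AB}=\tfrac1{12}G_{ACDE}G_B{}^{CDE}+\eta_{AB}\left(\tfrac16\tr W-\tfrac1{144}|G|^2\right)-W_{AB}, \label{ein}\\
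D*G+\tfrac12GG+Q^{IJ}i_IN_J=0 . \label{max}
\end{gather}
The last term of (\ref{max}) comes from the $C$ contained in $D\Omega$. From now on we assume these equations.

\subsection{A variable Killing vector and its RR forms}

We fix $K_0\neq0$, with $K_0=k_1$ if $n=1$. We introduce variables $\omega_I$, write $\partial^I=\partial/\partial\omega_I$, and define
\begin{equation}
\Phi=K_0^I\omega_I-\tfrac12Q^{IJ}\omega_I\omega_J,\qquad K^I=\partial^I\Phi=K_0^I-Q^{IJ}\omega_J . \label{K}
\end{equation}
The quadric $\cQ$ is the component of $\{\Phi=0,\ K\ne0\}$ that contains $\omega=0$. For $K=K^Ik_I$ we put
\begin{equation}
r=|K|,\qquad \nu=K/r,\qquad \cA=r^{-2}K_Ae^A,\qquad \Pi_{AB}=\eta_{AB}-\nu_A\nu_B .
\end{equation}
A tensor is called horizontal if all its contractions with $K$ vanish.

In this subsection forms may depend on $\omega$, and $d$ and $D$ act at fixed $\omega$. With $\Delta=i_I\partial^I$, we define
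\begin{equation}
\dd=e^{i_KC}(d+\Delta)\,e^{-i_KC}.
\end{equation}
Clearly $(d+\Delta)^2=0$, and $\{\Delta,i_K\}=-Q^{IJ}i_Ii_J=0$. Hence
\begin{equation}
\dd^2=0,\qquad \{\dd,i_K\}=0 . \label{nil}
\end{equation}
The conjugation replaces $i_I$ by $i_I-i_Ii_KC$ and $\partial^I$ by $\partial^I+Q^{IJ}i_JC$. Multiplying out, we find
\begin{equation}
\dd=\nabla+\Delta+i_KG,\qquad \nabla\equiv D+(i_Ki_IC)\,\partial^I . \label{dd}
\end{equation}
So the mass terms in $D$ and $G$ are produced by the $\omega$-dependence of $K$. Separating (\ref{nil}) by form degree gives
\begin{equation}
\{\nabla,i_K\}=0,\qquad \nabla^2\varphi=-(i_Ii_KG)\,\partial^I\varphi\quad\text{for a function }\varphi . \label{nab2}
\end{equation}
On Lorentz tensors $\nabla$ is understood to include $\Omega$, and we write $\nabla=e^A\nabla_A$. Applying the first of (\ref{nab2}) to $e^A$ and to $\Omega$, we get the usual Killing identities,
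\begin{equation}
\nabla_BK_A=P_{AB},\qquad \nabla P=-i_K\cR,\qquad P\equiv K^IP_I . \label{kill}
\end{equation}

Next we define a 9-form and an 11-form,
\begin{equation}
N=K^IN_I,\qquad M=(2K\!\cdot\!QK-r^2\tr Q)*1 .
\end{equation}
They generalize the field strengths of the 8-form and 10-form potentials of ref.~\cite{sato1}. Differentiation gives $\Delta N=-Q^{IJ}i_IN_J$ and $\Delta M=-2i_{WK}*1$. From (\ref{kill}) we have $\nabla N=i_K\cR^{AB}*(e_Ae_B)=2i_{\Ric K}*1$. The field equations (\ref{max}) and (\ref{ein}) therefore give
\begin{equation}
\Delta N-\nabla*G=\tfrac12GG,\qquad \nabla N-(i_KG)*G-\Delta M=\left(\tfrac13\tr W-\tfrac1{72}|G|^2\right)i_K*1 .
\end{equation}
Since $\Delta*G=0$ and 12-forms vanish, these say that
\begin{equation}
\dd(N-*G-M)=\tfrac12GG+i_K(\cdots). \label{dZ}
\end{equation}

We now define the sum of even forms
\begin{equation}
F=G+\dd\cA+i_K(N-*G-M). \label{F}
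\end{equation}
By (\ref{nil}), $i_KF=i_KG-\dd1=0$. Also $\dd G=(i_KG)G=\frac12i_K(GG)$, which is cancelled by the last term of (\ref{F}) because of (\ref{dZ}). Thus
\begin{equation}
i_KF=0,\qquad \dd F=0 . \label{dF}
\end{equation}
The components of $F$ are
\begin{gather}
F_0=\Delta\cA=r^{-4}(2K\!\cdot\!QK-r^2\tr Q),\qquad F_2=\nabla\cA,\qquad F_4=G-\cA\,i_KG,\nonumber\\
F_6=-\star F_4,\qquad F_8=\star F_2,\qquad F_{10}=-\star F_0 . \label{comp}
\end{gather}
Here $\star$ is the Hodge star of the horizontal metric $r\Pi$, oriented by $i_K*1$, and we used $N=*\nabla(r^2\cA)$. At each $\omega$, then, $F$ obeys the duality relations of the IIA RR field strengths for a reduction along $K(\omega)$.

\subsection{The M-9-brane action}

We first explain why $K$ cannot be kept constant. For constant $K$, (\ref{gauge}) gives
\begin{equation}
\delta r^2=2Q^{IJ}(i_Ki_I\chi)\,k_J\!\cdot\!K .
\end{equation}
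Here $i_Ki_I\chi$ is an arbitrary covector that annihilates $K$. So $r$, which sets the effective tension, is invariant for all metrics only if $Q^{IJ}\propto K^IK^J$.

We take the worldvolume to be $\Sigma\times T^n$, where $\Sigma$ has $10-n$ coordinates $\xi$. The fields are $x^\mu(\xi)$ and a 1-form $b$, with field strength $\cF$:
\begin{equation}
b=V+\omega_I(\xi)\,dz^I,\qquad \omega(\xi)\in\cQ,\qquad \cF=db-i_KC .
\end{equation}
Here $V$ is a 1-form on $\Sigma$, and $K=K(\omega(\xi))$. On the worldvolume $d$ also acts on $\omega(\xi)$. There is one transverse scalar and there are $n-1$ independent Wilson lines, as required for a vector multiplet with 16 supercharges. Since $i_Idb=-d\omega_I$, the constraint implies
\begin{equation}
i_K\cF=-d\Phi=0 . \label{iKF}
\end{equation}
The action is
\begin{equation}
S_{M9}=-\int_\Sigma d^{10-n}\xi\;r^2\sqrt{-\det(g+r^{-1}\cF)}+\int_\Gamma\langle e^{\cF}F\cA\rangle,\qquad \partial\Gamma=\Sigma , \label{action}
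\end{equation}
where the determinant is taken over all ten directions of $\Sigma\times T^n$. We have to show that the WZ form is closed and that (\ref{action}) is gauge invariant.

For closure, let $X$ be any $\omega$-dependent form and write $e^{\cF}X=e^{db}X'$, with $X'=e^{-i_KC}X$. The worldvolume derivative acts on $X'$ as $d+d\omega_I\partial^I$. Now $d\omega_Ie^{db}=-i_Ie^{db}$, and (\ref{ber}) lets us move $i_I$ onto $\partial^IX'$. This gives
\begin{equation}
d\langle e^{\cF}X\rangle=\langle e^{\cF}\dd X\rangle .
\end{equation}
If $i_KX=0$, then $X=i_K(\cA X)$, and $\langle e^{\cF}X\rangle=0$ by (\ref{iKF}) and (\ref{ber}). For horizontal $X$, the form $\dd(X\cA)-(\dd X)\cA$ is annihilated by $i_K$, because of (\ref{nil}) and $i_K\cA=1$. Therefore
\begin{equation}
d\langle e^{\cF}X\cA\rangle=\langle e^{\cF}(\dd X)\cA\rangle\qquad\text{for horizontal }X. \label{inter}
\end{equation}
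By (\ref{dF}), {\it the WZ form is closed}. It thus defines a local Lagrangian on $\Sigma$, up to a total derivative.

For gauge invariance we set
\begin{equation}
\delta b=-i_K\chi .
\end{equation}
Then $\delta\omega_I=-i_Ii_K\chi$, so $\delta\Phi=0$ and $\delta K^J=Q^{IJ}i_Ii_K\chi$. It follows that
\begin{equation}
\delta K^Ji_J+i_K\hat\chi=\hat\chi\,i_K . \label{cov}
\end{equation}
So $i_K$ maps covariant forms to covariant forms, and in particular $K^A$ and $P^{AB}$ are invariant. The tensor $Q^{AB}$ is invariant too, because $i_Ii_J\chi$ is antisymmetric. Hence $\cA$ and $F$, which are built from these tensors, $e^A$ and $G$, are covariant. Using (\ref{cov}) and $\hat C\chi=\hat\chi C$, we also get
\begin{equation}
\delta\cF=-dK^I\,i_I\chi-\hat\chi\,i_KC=\hat\chi\cF .
\end{equation}
The WZ form is now invariant by (\ref{hat}). In the kinetic term, $g$ and $\cF$ undergo the same linear transformation, whose trace is $Q^{IJ}i_Ji_I\chi=0$. So {\it the action is invariant under the massive gauge transformations}. Invariance under $\delta V=d\lambda$ is manifest. So is invariance under the shifts $z^I\to z^I+\eta^I(\xi)$, which are changes of coordinates that preserve $\langle\ \rangle$.

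Written out, the WZ form is
\begin{equation}
\Big\langle -M+N\cF-\tfrac12*G\,\cF^2+\cA\Big(\tfrac1{3!}G\cF^3+\tfrac1{4!}F_2\cF^4+\tfrac1{5!}F_0\cF^5\Big)\Big\rangle .
\end{equation}
Suppose that $Q^{IJ}=mK_0^IK_0^J$. Then $\cQ$ is the plane $i_{K_0}b=0$, on which $K=K_0$, $F_0=m$ and $F_2=d\cA+m\,i_KC$. In this case (\ref{action}) is the D-8-brane action in Romans' theory, written in 11D variables and wrapped on $n-1$ circles. By section 3.1 of ref.~\cite{sato2}, this is the known M-9-brane action.

\section{Dimensional reductions of the M-9-brane action}

\subsection{The reduction on $T^n$}

Let $\tilde{\mathcal M}$ be the 10D space with coordinates $x^\mu$ and $\omega\in\cQ$. We define a bilinear form, an $n\times n$ matrix and a map on horizontal forms:
\begin{equation}
E=r\Pi-i_KC,\qquad \cE_{IJ}=rg_{IJ}-(i_KC)_{IJ},\qquad \cT X=\langle e^{d\omega_Idz^I-i_KC}X\cA\rangle .
\end{equation}
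The matrix $\cE$ is invertible, since its symmetric part is positive. The dual background on $\tilde{\mathcal M}$, in string frame, is
\begin{gather}
\tilde g-\tilde B=E_{\mu\nu}\,dx^\mu\!\otimes dx^\nu+(\cE^{-1})^{IJ}(d\omega_I+E_{\mu I}dx^\mu)\otimes(d\omega_J-E_{J\nu}dx^\nu),\nonumber\\
e^{-2\tilde\phi}=r^{-6}\det\cE,\qquad e^{-\tilde B}\tilde F=\cT F . \label{dual}
\end{gather}

To reduce the action, we fix a point and make a constant unimodular change of the $z^I$ such that $K=k_n$ there. At that point $d\omega_n=0$ on $\cQ$. Let $i,j<n$. In the basis $(k_i-\cA_iK,\ K)$ we have $\cE=\mathrm{diag}(E_{ij},r^3)$. Similarly $rg+\cF$ splits into $r^3$ and the block
\begin{equation}
\begin{pmatrix}E_{\alpha\beta}+(dV)_{\alpha\beta}&E_{\alpha j}+\partial_\alpha\omega_j\\ E_{i\beta}-\partial_\beta\omega_i&E_{ij}\end{pmatrix},
\end{equation}
where $\alpha,\beta$ refer to $\Sigma$. The Schur complement of $E_{ij}$ is $\tilde g-\tilde B+dV$, so
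\begin{equation}
\det(rg+\cF)=\det\cE\;\det(\tilde g-\tilde B+dV).
\end{equation}
The WZ form is $e^{dV}\cT F$. Therefore
\begin{equation}
S_{M9}=-\int_\Sigma e^{-\tilde\phi}\sqrt{-\det(\tilde g+dV-\tilde B)}+\int_\Gamma\tilde F\,e^{dV-\tilde B}. \label{Dp}
\end{equation}
{\it This is the full action of a D-$(9-n)$-brane on $\tilde{\mathcal M}$.} No field has been truncated and no mass term has been dropped.

\subsection{The field equations of the dual background}

In the coordinates just used, (\ref{dual}) consists at the chosen point of the ordinary T-duality rules along the $z^i$. They are applied to the IIA data
\begin{equation}
g_{\rm IIA}=r\Pi,\qquad B=i_KC,\qquad e^{2\phi}=r^3,\qquad F . \label{IIA}
\end{equation}
These data depend on $\omega$, so the usual proof that T-duality preserves the field equations does not apply. But the following standard properties of the rules contain no derivatives, and so they remain true \cite{hori,fot,cg,hkz,csw}.
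\begin{enumerate}
\item[(a)] $\cT$ is an isomorphism from horizontal forms to forms on $\tilde{\mathcal M}$. It identifies horizontal pairs $s=X+\alpha$, acting as $i_X+\alpha\wedge$, with elements of $T\tilde{\mathcal M}\oplus T^*\tilde{\mathcal M}$. It preserves the pairing $(X+\alpha,Y+\beta)=\alpha(Y)+\beta(X)$.
\item[(b)] The pairs $X_\pm=X\pm rX_Ae^A$ span the subbundles $\cV_\pm$ defined by $\tilde g$ and $\tilde B$.
\item[(c)] The density $e^{-2\tilde\phi}\sqrt{-\tilde g}$ equals $r\sqrt{-g}\;\delta(\Phi)\,d^{11-n}x\,d^n\omega$.
\item[(d)] The duality relations of the RR fields are preserved, for a suitable orientation of $\tilde{\mathcal M}$. So is the bilinear form $\Theta$ on $\cV_-\times\cV_+$ by which these fields source the NSNS equations.
\end{enumerate}

By (\ref{inter}) with $V=0$, we have $d\,\cT=\cT\dd$. So (\ref{dF}) gives $d(e^{-\tilde B}\tilde F)=0$. Together with (\ref{comp}) and (d), this proves {\it all the RR Bianchi identities and field equations}.

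The NSNS equations are $\GRic=\Theta$ and $\cS=0$, where, for any type II background with $H=dB$,
\begin{align}
\GRic_{ab}&=R_{ab}+2\nabla_a\nabla_b\phi-\tfrac14H_{acd}H_b{}^{cd}+\tfrac12e^{2\phi}\nabla^c(e^{-2\phi}H_{cab}),\nonumber\\
\cS&=R+4\nabla^2\phi-4(\nabla\phi)^2-\tfrac1{12}|H|^2 .
\end{align}
We use the following expressions for them (ref.~\cite{sv}, sections 3 and 4, where the scalar is $-\cS/2$). Let $[\ ,\ ]$ be the Dorfman bracket, $\rho$ the projection to vector fields, and $\dv s$ the divergence of $\rho(s)$ for the density in (c). Let $\varepsilon^\pm_a$ be frames of $\cV_\pm$ with $(\varepsilon^\pm_a,\varepsilon^\pm_b)=\pm2\eta_{ab}$. Then
\begin{align}
\GRic(X_-,Y_+)&=\dv[X_-,Y_+]_+-\rho(X_-)\dv Y_+-\mathrm{Tr}_{\cV_+}[[\,\cdot\,,X_-]_-,Y_+]_+ , \label{gric}\\
\cS&=-2\rho(\varepsilon^+_a)\theta^a-\theta_a\theta^a+\tfrac16|c^+|^2-\tfrac12|c^-|^2 , \label{gsc}
\end{align}
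where $\theta_a=\dv\varepsilon^+_a$ and $c^\pm_{abc}=\frac12([\varepsilon^\pm_a,\varepsilon^+_b],\varepsilon^+_c)$. A subscript $\pm$ on a bracket is the projection to $\cV_\pm$. The first expression is a tensor and the second is independent of the frames. We evaluate them in 11D variables in four steps.

\subsubsection*{Step 1: the bracket and the divergence}

From here on, indices $a,b,\dots$ denote horizontal components and are contracted with the 11D metric. A vector written as an index is contracted into that slot. We define the horizontal tensors
\begin{equation}
\ell=\nabla\log r,\qquad f=rF_2,\qquad h=i_\nu G,\qquad q=\Pi Q\Pi,\qquad w=\Pi Q\nu,
\end{equation}
and the scalars $\mu=\nu\cdot Q\nu$ and $\tau=\tr q$. Then $r^2F_0=\mu-\tau$. We also put
\begin{equation}
\tp_A=k_{IA}\partial^I,\qquad \nabla^\pm_A=\nabla_A\pm r\tp_A ,
\end{equation}
where $\partial^I$ acts on components in the frame $e^A$. We denote the horizontal projection of $\nabla^\pm$ by $\cD^\pm$. From (\ref{kill}) and $\tp_AK_B=-Q_{AB}$ we obtain
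\begin{gather}
\nabla_A\nu_B=\tfrac12f_{AB}-\nu_A\ell_B,\qquad r\tp_A\nu_B=-q_{AB}-\nu_Aw_B, \label{dnu}\\
\kappa^\pm_{ab}\equiv\nabla^\pm_a\nu_b=\tfrac12f_{ab}\mp q_{ab},\qquad u^\pm_a\equiv\tfrac12\nabla^\pm_a\log r=\tfrac12(\ell\mp w)_a .
\end{gather}

The Dorfman bracket is the derived bracket of $d$. By (a) and $d\,\cT=\cT\dd$, it becomes $[s_1,s_2]=[\{\dd,s_1\},s_2]$, where $\dd=e^A\nabla_A+i^A\tp_A+rh$. For $s_i=X_i+\alpha_i$ let $\nabla_i=X_i^A\nabla_A+\alpha_i^A\tp_A$. Then $\rho(s_i)=\nabla_i$ on functions, and
\begin{equation}
([s_1,s_2],s_3)=(\nabla_1s_2,s_3)-(\nabla_2s_1,s_3)+(\nabla_3s_1,s_2)-r\,h_{X_1X_2X_3}. \label{br}
\end{equation}
Inserting the pairs $X_\pm$, we find that $[X_\mp,Y_\pm]_\pm$ corresponds to the vector $\cD^\mp_XY_c+\sigma^\pm_{XYc}$, with
\begin{equation}
\sigma^\pm_{abc}=u^\mp_a\eta_{bc}+u^\pm_b\eta_{ac}-u^\pm_c\eta_{ab}\mp\tfrac12h_{abc}. \label{sig}
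\end{equation}

For the divergence, the factor $\delta(\Phi)$ in (c) can be ignored, since $\rho(s)\Phi=0$. The $\omega$-derivative contained in $\nabla$ is divergence free, since $\partial^I(i_Ki_IC)=0$. Hence
\[
\dv(X+\alpha)=r^{-1}\nabla_A(rX^A)+r^{-1}\tp_A(r\alpha^A).
\]
Splitting off the $\nu\nu$ component with (\ref{dnu}), we get
\begin{equation}
\dv Y_+=\cD^+_aY^a+t\cdot Y,\qquad t=2\ell-w . \label{div}
\end{equation}

\subsubsection*{Step 2: differential identities}

We use matrix notation for horizontal 2-tensors, for example $(\nabla\ell)_{ab}=\nabla_a\ell_b$ and $(w\ell)_{ab}=w_a\ell_b$. The vector $w$ is a combination $w^Ik_I$ of the Killing vectors, and we define
\begin{equation}
p_{ab}=w^IP_{I,ab},\qquad j_{ab}=Q^{IJ}k_{Ia}P_{J,\nu b}.
\end{equation}
Since nothing depends on $z^I$, for $v=v^Ik_I$ we have
\begin{equation}
\nabla_vY=v^IP_IY+(i_vi_Ki_JC)\,\partial^JY . \label{vert}
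\end{equation}
Also $\nabla_Ck_{IA}=P_{I,AC}+Q^{JL}(i_Ii_JC)_Ck_{LA}$. The last term drops out of $\nabla Q_{AB}$ by antisymmetry, so
\begin{equation}
\nabla_CQ_{AB}=Q^{IJ}(P_{I,AC}k_{JB}+k_{IA}P_{J,BC}). \label{dQ}
\end{equation}
We differentiate $\ell_B=r^{-1}P_{\nu B}$ and $w=Q\nu-\mu\nu$ using (\ref{dnu}) and (\ref{dQ}). The horizontal parts are
\begin{equation}
r\tp\ell=-j+\tfrac12qf+w\ell,\qquad \nabla w=j^T+\tfrac12fq-p,\qquad r\tp w=\mu q-q^2 . \label{id1}
\end{equation}
By (\ref{vert}), $\nabla_KQ=PQ-QP$. We compare this with (\ref{dQ}). The $ab$ and $\nu\nu$ components give
\begin{equation}
j+j^T=\tfrac12(fq-qf)+\ell w+w\ell,\qquad \ell\cdot w=0, \label{id2}
\end{equation}
and hence $\tr j=0$. Next, (\ref{nab2}) for $\varphi=\log r$, and the $\nu b$ component of $\nabla P=-i_K\cR$, give
\begin{equation}
\nabla\ell-(\nabla\ell)^T=i_wh,\qquad \cR_{\nu b\nu a}=-(\nabla\ell+\ell\ell+\tfrac14f^2)_{ab}. \label{id3}
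\end{equation}
The trace of the second relation is
\begin{equation}
\Ric_{\nu\nu}=-\tr\nabla\ell-|\ell|^2+\tfrac14|f|^2 . \label{id4}
\end{equation}
We also have $r\tp^ah_{abc}=-q^{ad}G_{dabc}=0$.

Finally we need the commutator of two projected derivatives. Let $Y$ be horizontal, with $\Pi\,\partial^IY=0$ at the point considered. The commutator of two $\nabla^\pm$ on $Y$ is $\cR Y$ plus multiples of $\partial^IY$, by (\ref{nab2}) and because $\Omega$ does not depend on $\omega$. The projection removes these multiples. The derivatives of the projectors are evaluated with $\nu\cdot\nabla^\pm_bY=-\kappa^\pm_{bY}$ and, from (\ref{vert}), $\nabla^\pm_\nu Y_c=\frac12f_{Yc}$. For signs $\epsilon,\epsilon'$ the result is the Gauss equation
\begin{equation}
[\cD^\epsilon_a,\cD^{\epsilon'}_b]Y_c=\cR_{cYab}+\tfrac12(\kappa^{\epsilon'}_{ba}-\kappa^\epsilon_{ab})f_{Yc}+\kappa^\epsilon_{ac}\kappa^{\epsilon'}_{bY}-\kappa^{\epsilon'}_{bc}\kappa^\epsilon_{aY}. \label{gauss}
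\end{equation}

\subsubsection*{Step 3: the Einstein and $B$-field equations}

Since (\ref{gric}) is a tensor, we may take $Y$ as above. We insert (\ref{sig}) and (\ref{div}). The derivatives of $X$ cancel, and four parts remain:
\begin{align}
\GRic(X_-,Y_+)={}&\underbrace{X^b[\cD^+_a,\cD^-_b]Y^a}_{\rm (I)}+\underbrace{(\sigma^+_{Xca}-\sigma^-_{cXa})\nabla^aY^c}_{\rm (II)}\nonumber\\
&+\underbrace{(\cD^{+a}\sigma^+)_{XYa}-(\cD^-t)_{XY}}_{\rm (III)}+\underbrace{\sigma^+_{XYt}-\sigma^+_{bYa}\,\sigma^{-a}{}_X{}^b}_{\rm (IV)} .
\end{align}
Part (I) follows from (\ref{gauss}) and (\ref{id3}). In part (II) the coefficient is $X_cw_a$, so (\ref{vert}) applies. Part (III) follows from (\ref{id1}), and part (IV) is algebraic, with $\eta^a{}_a=10$. We write $(\nabla\!\cdot h)_{ab}=\nabla^ch_{cab}$ and $(hh)_{ab}=h_{acd}h_b{}^{cd}$, and use $\ell\cdot w=\tr j=0$. As matrices in $X$ and $Y$, the parts are
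\begin{align}
{\rm (I)}&=\Ric+\nabla\ell+\ell\ell-\tfrac12f^2+\tfrac12fq-\tfrac32qf+q^2-\tau(\tfrac12f+q),\nonumber\\
{\rm (II)}&=p,\nonumber\\
{\rm (III)}&=\tfrac12(\nabla\ell)^T-\tfrac32\nabla\ell-2j+qf+\tfrac12\ell w+\tfrac52w\ell+q^2-\mu q\nonumber\\
&\quad-\tfrac12(\tr\nabla\ell+\tr q^2-\mu\tau)\,\eta-\tfrac12\nabla\!\cdot h,\nonumber\\
{\rm (IV)}&=-\ell\ell+\tfrac12\ell w-\tfrac32w\ell+2ww-\tfrac12|\ell|^2\eta+\tfrac12i_wh-\tfrac14hh .
\end{align}
We add them using (\ref{id2})--(\ref{id4}) and $W_{ab}=(2q^2+2ww-(\mu+\tau)q)_{ab}$. This gives
\begin{align}
\GRic={}&\Ric+W-\tfrac12f^2-\tfrac14hh+\tfrac12\left(\Ric_{\nu\nu}-\tfrac14|f|^2-\tr q^2+\mu\tau\right)\eta\nonumber\\
&-\tfrac12\nabla\!\cdot h+p+j^T-j-\tfrac12\tau f . \label{sum}
\end{align}

In the first line we insert (\ref{ein}), together with
\begin{gather}
|G|^2=|F_4|^2+4|h|^2,\qquad W_{\nu\nu}=2|w|^2+\mu^2-\mu\tau,\nonumber\\
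\tr W=2\tr q^2+4|w|^2+2\mu^2-(\mu+\tau)^2 . \label{Wc}
\end{gather}
For the second line we write (\ref{max}) in components,
\begin{equation}
\nabla^AG_{ABCD}+2Q^{IJ}(k_{IB}P_{J,CD}+\text{cyclic})=\Upsilon_{BCD},\qquad *\Upsilon=\tfrac12GG .
\end{equation}
By (\ref{dnu}), its $\nu ab$ component is
\begin{equation}
-\nabla\!\cdot h+2(p+j^T-j)=\mu f+\tfrac12f\!\cdot\!F_4+i_\nu\Upsilon ,
\end{equation}
where $(f\!\cdot\!F_4)_{ab}=f^{cd}G_{cdab}$, and $i_\nu\Upsilon$ is the dual of $\frac12F_4F_4$ in the metric $\Pi$. So (\ref{sum}) becomes
\begin{align}
\GRic_{ab}={}&\tfrac12f_{ac}f_b{}^c+\tfrac1{12}G_{acde}G_b{}^{cde}-\tfrac14\left[(\mu-\tau)^2+\tfrac12|f|^2+\tfrac1{24}|F_4|^2\right]\eta_{ab}\nonumber\\
&+\left[\tfrac12(\mu-\tau)f+\tfrac14f\!\cdot\!F_4+\tfrac12i_\nu\Upsilon\right]_{ab}. \label{src}
\end{align}
Since $\mu-\tau=r^2F_0$ and $f=rF_2$, the right hand side depends only on the data (\ref{IIA}). Its first line is the RR source of the IIA Einstein equation, and its second line is that of the $B$-field equation.\footnote{All signs and factors can be checked at $n=1$. There $q=w=0$, and the calculation is the known reduction to Romans' theory.} It is therefore $\Theta$. By (d), {\it the Einstein and $B$-field equations hold on $\tilde{\mathcal M}$}.

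\subsubsection*{Step 4: the dilaton equation}

We choose a horizontal orthonormal frame $\mathsf e_a$ with $\Pi\,\partial^I\mathsf e_a=0$ at the point considered. Such a frame is obtained by parallel transport along rays in $\omega$. We put
\[
\varepsilon^\pm_a=r^{-1/2}(\mathsf e_a)_\pm,\qquad \gamma^\pm_{abc}=\mathsf e_c\cdot\cD^\pm_a\mathsf e_b,\qquad \gamma_b=\gamma^{+a}{}_{ba}.
\]
At the chosen point $\gamma^+_{abc}=\gamma^-_{abc}\equiv\gamma_{abc}$. From (\ref{br}) and (\ref{div}),
\begin{align}
r^{1/2}c^+_{abc}&=\gamma^+_{abc}+\gamma^+_{bca}+\gamma^+_{cab}-\tfrac12h_{abc},\nonumber\\
r^{1/2}c^-_{abc}&=\gamma^-_{abc}+u^+_b\eta_{ac}-u^+_c\eta_{ab}-\tfrac12h_{abc},\nonumber\\
r^{1/2}\theta_b&=\gamma_b+v_b,\qquad v\equiv t-u^+=\tfrac12(3\ell-w).
\end{align}
We insert these in (\ref{gsc}). The cross terms of $\gamma$ with $h$, $u^+$ and $v$ cancel. The terms that contain only $\gamma$ are
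\begin{equation}
-2\nabla^+_{\mathsf e_b}\gamma^b-\gamma_b\gamma^b+\gamma_{abc}\gamma^{bca}.
\end{equation}
This is the usual frame expression for the scalar curvature of $\cD^+$. By (\ref{gauss}) with $\epsilon=\epsilon'=+$, it equals
\begin{equation}
R-2\Ric_{\nu\nu}+\tfrac34|f|^2+\tau^2-\tr q^2 .
\end{equation}
By (\ref{id1}) and (\ref{id2}), the remaining terms are
\begin{align}
&-2\tr\cD^+v+2u^+\!\cdot v-|v|^2-9|u^+|^2-\tfrac1{12}|h|^2\nonumber\\
&\qquad=-3(\tr\nabla\ell+|\ell|^2)+\mu\tau-\tr q^2-2|w|^2-\tfrac1{12}|h|^2 .
\end{align}
Adding the two and using (\ref{id4}), we obtain
\begin{equation}
r\cS=\left(R+\Ric_{\nu\nu}-\tfrac1{12}|h|^2\right)-\left(2\tr q^2+2|w|^2-\tau^2-\mu\tau\right).
\end{equation}
The first bracket equals $\tr W-W_{\nu\nu}$ by (\ref{ein}), and so does the second by (\ref{Wc}). Hence $\cS=0$. This completes the proof that {\it (\ref{dual}) solves all the type II field equations}.

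\subsection{The case $n=2$: the KK-8A brane and the D-7-brane}

For $n=2$ the quadric is a curve. We parametrize it by $y$, with $d\omega_I/dy=\epsilon_{IJ}K^J$ and $\epsilon_{12}=1$. Then
\begin{equation}
dK^I/dy=-Q^{IJ}\epsilon_{JL}K^L .
\end{equation}
Let $U(y)$ be a second solution of this equation, with $\epsilon_{IJ}U^IK^J=1$. The 1-form part of $\cT F$ is $\langle(d\cA-\Delta(i_KC\,\cA))\cA\rangle+F_0\,dy$, with $d$ taken at fixed $y$. The term with $C$ vanishes, because the $dx\,dz^1dz^2$ part of $i_KC\,\cA$ is that of $C$ and so does not depend on $\omega$. The rest is the total derivative of $i_U\cA$. This is seen at any point by shifting $U$ so that $U\cdot K=0$ and using the basis $(k_1,k_2)=(U,K)$, in which $F_0=(Q^{22}g_{22}-Q^{11}g_{11})/g_{22}$. Since $\cE_{IJ}=rg_{IJ}$, we find
\begin{equation}
\tilde C^{(0)}+ie^{-\tilde\phi}=\frac{K\cdot U+i\sqrt{\det g_{IJ}}}{K\cdot K}.
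\end{equation}
This is the modulus of the torus in the moving basis $(U(y),K(y))$, as in the Scherk-Schwarz ansatz of ref.~\cite{mo}. The Wilson line $y$ of the M-9-brane is the position of the D-7-brane on the twisted circle. We now take $z^1$ as the M-theory circle and $K_0=k_2$, so that the M-9-brane is a KK-8A brane \cite{el2}, and consider two masses.

First let $Q=mk_2k_2$, which is the setting of ref.~\cite{sato2}. Then $K=k_2$ and $U=k_1+myk_2$, so that $\tilde C^{(0)}=\cA_1+my$. The fields $y=\omega_1$ and $V$ are called $\omega^{(0)}$ and $\omega^{(1)}$ there. In terms of potentials, $e^{-i_KC}F=m+d(e^{-i_KC}\sum_pC^{(p)})$. So the only explicit mass term in the D-7-brane WZ form of (\ref{Dp}) is
\begin{equation}
\frac m{4!}\,dy\,(dV)^4=d\left[\frac m{5!}\left(y\,(dV)^4-4\,dy\,V(dV)^3\right)\right].
\end{equation}
The square bracket is the massive term proposed in section 4 of ref.~\cite{sato2}. Thus {\it this term follows from the D-7-brane by massive T-duality}.

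Next let $Q=mk_1k_1$. The bulk is now Romans' theory with an isometry $k=k_2$. The quadric is the parabola $\omega_2=\frac12my^2$, with $y=\omega_1$, and
\begin{equation}
K=k_2-my\,k_1,\qquad r^2=e^{-2\phi/3}|k|^2+e^{4\phi/3}\left(i_kC^{(1)}-my\right)^2 .
\end{equation}
Here $\phi$, $C^{(1)}$ and $|k|$ refer to the IIA fields of the reduction along $z^1$. With this $K$, {\it (\ref{action}) is the action of the KK-8A brane in Romans' theory}. The scalar $i_kC^{(1)}$ shifts under the massive gauge transformations, and the shift is compensated by the worldvolume scalar $y$.

\subsection{The case $n\ge3$: D-branes on spheres and hyperboloids}

If $Q^{IJ}$ is invertible, $\cQ$ is a level set of $Q^{-1}_{IJ}K^IK^J$. For definite $Q$ it is a sphere $S^{n-1}$. For indefinite $Q$ it is a hyperboloid or a cone. Degenerate $Q$ give planes, cylinders and paraboloids.

As a check we take $n=6$, $Q^{IJ}=m\delta^{IJ}$, $g_{IJ}=\delta_{IJ}$, $C=0$ and $|K_0|=1$. Then $W=-4m^2$ on the torus and $\tr W=-24m^2$. So $AdS_5\times T^6$, with $AdS$ radius $1/m$, solves (\ref{ein}) and (\ref{max}). On $\cQ$ we have $r=1$, and (\ref{dual}) gives
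\begin{equation}
\tilde g=ds^2(AdS_5)+d\omega_Id\omega_I,\qquad \tilde B=0,\qquad \tilde\phi=0,
\end{equation}
with $\omega$ on a sphere of radius $1/m$. The only nonzero components of $F$ are $F_0=-4m$ and its dual. They become $\pm4m\,\mathrm{vol}(S^5)$ and its dual. This is $AdS_5\times S^5$ with equal radii and the correct flux. So {\it the M-9-brane wrapped on $T^6$ is the D-3-brane in $AdS_5\times S^5$}, and its Wilson lines are the coordinates of $S^5$.

\section{Summary and discussion}

We have constructed the M-9-brane action for every mass matrix and every $n\le9$. Its reduction on $T^n$ is a D-$(9-n)$-brane action, and the background of that D-brane solves the type II equations. This extends the agreement between worldvolume reductions and duality, found in ref.~\cite{sato2}, to all tori and all orders in the masses. The new ingredient is the dependence (\ref{K}) of the Killing vector on the Wilson lines. It makes the action gauge invariant, and through (\ref{dd}) it also generates the mass terms of the bulk field strengths.

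D-brane actions have $\kappa$-symmetric extensions in on-shell type II backgrounds \cite{ced,bt}. It follows that (\ref{action}) is the bosonic part of a $\kappa$-symmetric action in the dual frame. We have not rewritten the fermionic terms in 11D variables.

The result has three limits. First, the WZ term is defined in backgrounds that solve the bulk equations, as is usual for a brane that couples to dual potentials. Second, the brane wraps every direction in which $Q$ has components. We have not treated a mass along the transverse direction, which would be needed for an NS-9A brane in Romans' theory. Third, the analysis is classical and local. We have not discussed the quantization of $Q$ or global identifications on $\cQ$, and we do not claim a duality of the full quantum theories.

\end{document}
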